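\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\wS}{\widehat{S}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\dmPi}{\textup{\textsc{Diverse Multistage}}~$\Pi$}
\newcommand{\coloredPi}{\textup{\textsc{4-Colored Exact}}~$\Pi$}
\newcommand{\problemdef}[4]{%
  \begin{center}\begin{minipage}{0.95\textwidth}
  #1\\[4pt]
  \begin{tabularx}{\textwidth}{@{}lX@{}}
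  \textbf{Input:} & #2\\
  \textbf{#3:} & #4
  \end{tabularx}
  \end{minipage}\end{center}}

\title{A Short Proof of the Framework Theorem\\ for Diverse Multistage Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diverse multistage problem asks for one solution to each instance in a sequence, with neighboring solutions differing in at least $\ell$ elements. Kellerhals, Renken, and Zschoche (ESA 2021) reduced this task, at the cost of a factor $2^{O(\ell)}$ and a polynomial, to a four-colored exact variant of the underlying problem. We give a short proof of their theorem, in both its deterministic and its Monte Carlo form. Flipping prefixes in a universal set yields a small family of ``landmarks'' that certifies every Hamming distance of at least $\ell$ through the triangle inequality. Hence all that matters about a solution is its distance to two landmarks, and four colors control these two numbers. No case distinction is needed.
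\end{abstract}

\section{Introduction}

A \emph{multistage} problem~\cite{EMS14,GTW14} consists of a sequence of instances whose solutions are coupled from each stage to the next. In the \emph{diverse} variant, the coupling forces change: each solution has to be far from its predecessor. This variant was studied for $s$-$t$ paths by Fluschnik et al.~\cite{FNSZ20} and for committees by Bredereck et al.~\cite{BFK20}. Kellerhals, Renken, and Zschoche~\cite{KRZ21} then proved a general theorem, from which they derived fixed-parameter algorithms for committees, perfect matchings, $s$-$t$ paths, and independent sets of matroids. That theorem is our subject.

We adopt their notation. Every instance $I$ of a problem $\Pi$ comes with a base set $\BB(I)$ and a family $\RR(I)\subseteq 2^{\BB(I)}$ of solutions. The theorem connects the following two problems.

\problemdef{\dmPi}
{Instances $I_1,\dots,I_\tau$ of $\Pi$ and a number $\ell\in\NN_0$.}
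{Question}
{Can one choose $S_i\in\RR(I_i)$ for each $i\in[\tau]$ so that $|S_i\sd S_{i+1}|\ge\ell$ whenever $i<\tau$?}

\problemdef{\coloredPi}
{An instance $I$ of $\Pi$, a map $c\colon\BB(I)\to[4]$, and numbers $n_1,\dots,n_4\in\NN_0$.}
{Output}
{Some $S\in\RR(I)$ having exactly $n_k$ elements of color $k$ for each $k\in[4]$, or ``no'' if there is none.}

\begin{theorem}[{\cite[Theorem~1]{KRZ21}}]\label{thm:det}
Suppose that \coloredPi{} admits an algorithm with running time $f(r)\cdot|I|^{O(1)}$, where $r$ is a parameter of $I$. Then \dmPi{} admits an algorithm with running time $2^{O(\ell)}\cdot f(r_{\max})\cdot|J|^{O(1)}$ on input $J$, where $r_{\max}$ is the largest value of $r$ among $I_1,\dots,I_\tau$.
\end{theorem}

\paragraph{Our contributions.}
We give a new proof of Theorem~\ref{thm:det} and of its Monte Carlo generalization (Section~\ref{sec:framework}). It consists of one elementary lemma and a three-step algorithm. Its only tool is the standard notion of a universal set, which the original proof also uses and which we construct in Section~\ref{sec:prelim}.

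The original proof, which is the only one we know of, takes seven lemmata to compute so-called $\ell$-diverse representatives. In each stage it searches greedily for three solutions that are far apart. If it finds only one or two, then all solutions cluster around these. After further case distinctions, the relevant symmetric differences have size $O(\ell)$ and can be color-coded in full. Finally, an inductive exchange argument justifies a dynamic program over the representatives.

Our point is that a symmetric difference need not be small to be color-coded. It suffices to color $\ell$ of its elements correctly, because the remaining ones do no harm in total, either as they are or after all their colors are swapped. This removes the greedy search, the clusters, all cases, and the exchange argument. The queries to \coloredPi{} become non-adaptive, and every stage uses the same colorings. As a by-product, the dependence on $\ell$ can be lowered from $2^{40\ell+o(\ell)}$, as analyzed in~\cite{KRZ21}, to $4^{\ell+o(\ell)}$ (Section~\ref{sec:faster}).

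The closest earlier idea is due to Fomin et al.~\cite{FGJPS20}. To find two maximum matchings that are far apart, they color the edges red and blue by a universal set and optimize the two matchings independently, in opposite directions. We decouple neighboring stages in the same spirit. Their argument, too, first bounds the symmetric difference and then colors all of it. Kumabe~\cite{Kum25} optimizes random $\pm1$ weights to find far-apart cluster centers and treats each cluster by the sunflower lemma. Other frameworks for diverse solutions require algebraic access to the solutions~\cite{EKW24} or take the solution size as a parameter~\cite{ACNST26,BRV26}.

\section{Preliminaries}\label{sec:prelim}

We write $[j]:=\{1,\dots,j\}$, so $[0]=\emptyset$. The Hamming distance $d(A,B):=|A\sd B|$ is a metric. In particular, all finite sets $A,B,X$ satisfy
\begin{equation}\label{eq:triangle}
d(A,B)\ \ge\ d(A,X)-d(B,X).
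\end{equation}
We use the conventions stated or implicit in~\cite{KRZ21}: the base set $\BB(I)$ can be read off $I$ and has at most $|I|$ elements, $f$ is non-decreasing, and the factors in running time bounds are at least one.

Let $m\ge1$ and $0\le\ell\le m$. A family $\UU\subseteq2^{[m]}$ is an \emph{$(m,\ell)$-universal set} if, for every $D\subseteq[m]$ with $|D|=\ell$, every subset of $D$ has the form $W\cap D$ with $W\in\UU$. The next lemma is well known~\cite{NSS95}. For completeness, we prove it by the powering construction of Alon et al.~\cite{AGHP92}.

\begin{lemma}\label{lem:universal}
An $(m,\ell)$-universal set can be computed in $2^{O(\ell)}m^{O(1)}$ time.
\end{lemma}
\begin{proof}
Let $q=2^s$ be the least power of two exceeding $2^\ell m$. Construct the field $\FF_q$ by exhaustive search for an irreducible polynomial, and view it as $\FF_2^s$ with the standard inner product. Output the sets $\{e\in[m]\mid\langle a^e,b\rangle=1\}$ for all $a,b\in\FF_q$. This takes $q^{O(1)}$ time.

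Let $|D|=\ell$. The polynomials $\sum_{e\in E}z^e$ with $\emptyset\ne E\subseteq D$ have fewer than $q$ roots altogether, so some $a\in\FF_q$ is a root of none of them. Then the vectors $a^e$, $e\in D$, are linearly independent over $\FF_2$. Hence a suitable $b$ gives the bits $\langle a^e,b\rangle$, $e\in D$, any prescribed values.
\end{proof}

\section{The General Framework}\label{sec:framework}

Like Kellerhals et al., we prove a more general statement in which the colored problem may be solved with errors.

\begin{assumption}\label{ass}
Let $f$ and $g$ be computable functions, with $g$ non-increasing. For each $p\in[0,1]$ in the domain of $g$, an algorithm $\Alg$ solves \coloredPi{} with error probability at most $p$ in $f(r)\cdot|I|^{O(1)}\cdot g(p)$ time.
\end{assumption}

\begin{theorem}[{\cite[Theorem~3]{KRZ21}}]\label{thm:main}
Under Assumption~\ref{ass}, an instance of \dmPi{} of size $n$ can be decided with error probability at most $p$ in time
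\[
2^{O(\ell)}\cdot f(r_{\max})\cdot n^{O(1)}\cdot g(p/N),
\qquad\text{where } N=\tau\,2^{O(\ell)}n^{O(1)},
\]
for every $p\in[0,1]$ such that $g(p/N)$ is defined.
\end{theorem}

Our algorithm uses no randomness outside $\Alg$, so Theorem~\ref{thm:det} is the case where $\Alg$ is deterministic, $p=0$, and $g\equiv1$.

The strategy is to certify $d(A,B)\ge\ell$ by a \emph{landmark}, that is, a set $X$ for which the right-hand side of~\eqref{eq:triangle} is at least $\ell$. Such a certificate remains valid when $A$ and $B$ are replaced by any other sets with the same respective distances to $X$. We first show that one small family contains a landmark for every pair.

\begin{lemma}\label{lem:landmarks}
Let $\UU$ be an $(m,\ell)$-universal set, and let
\[
\XX:=\{\,W\sd[j]\mid W\in\UU,\ 0\le j\le m\,\}.
\]
For all $A,B\subseteq[m]$ with $d(A,B)\ge\ell$, some $X\in\XX$ satisfies $d(A,X)-d(B,X)\ge\ell$.
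\end{lemma}
\begin{proof}
Evaluate $d(A,X)-d(B,X)$ element by element. An element of $A\sd B$ contributes $+1$ if $X$ agrees with $B$ on it, and $-1$ otherwise. All other elements contribute $0$.

Choose $j$ such that $D:=(A\sd B)\setminus[j]$ has exactly $\ell$ elements, and choose $W\in\UU$ with $W\cap D=B\cap D$. For $X=W$, the elements outside $[j]$ contribute $\ell$ in total, and those in $[j]$ contribute some integer $t$. Passing to $X=W\sd[j]$ negates exactly the contributions from $[j]$. Thus these two members of $\XX$ give the values $\ell+t$ and $\ell-t$, one of which is at least $\ell$.
\end{proof}

Each stage has at most two neighbors and so needs two landmarks. Their Venn diagram provides the four colors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J=((I_i)_{i=1}^\tau,\ell)$ have size $n$, and set $m:=n+\ell$. Number the at most $n$ elements of $\bigcup_i\BB(I_i)$, so that all base sets become subsets of $[m]$.

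\begin{description}
\item[Step 1.] Compute the family $\XX$ of Lemma~\ref{lem:landmarks}, using Lemma~\ref{lem:universal}.

\item[Step 2.] For all $i\in[\tau]$ and $X,Y\in\XX$, color each element of $\BB(I_i)$ according to whether it lies in $X$ only, in $Y$ only, in both, or in neither. Run $\Alg$ on $I_i$ with this coloring for all $(n_1,\dots,n_4)\in\{0,\dots,n\}^4$. Let $\F_i$ consist of all sets returned for stage $i$.

\item[Step 3.] Form the directed graph with layers $\F_1,\dots,\F_\tau$ that has an arc from $S\in\F_i$ to $S'\in\F_{i+1}$ whenever $d(S,S')\ge\ell$. Accept if and only if it has a path from the first layer to the last.
\end{description}

Step~2 makes $N:=\tau|\XX|^2(n+1)^4\le\tau\,2^{O(\ell)}n^{O(1)}$ calls to $\Alg$, and we allow each of them error probability $p/N$. The graph in Step~3 has at most $N$ vertices, so the running time is as claimed. By the union bound, all calls are answered correctly with probability at least $1-p$. We show that, in this event, the algorithm accepts if and only if $J$ is a yes-instance.

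\smallskip
\textbf{($\Rightarrow$):} Since $\F_i\subseteq\RR(I_i)$, every path through all layers is a solution for $J$.

\smallskip
\textbf{($\Leftarrow$):} Let $(S_i)_{i=1}^\tau$ be a solution for $J$. For each $i\in[\tau-1]$, Lemma~\ref{lem:landmarks} gives $X_i\in\XX$ with
\begin{equation}\label{eq:gap}
d(S_i,X_i)-d(S_{i+1},X_i)\ \ge\ \ell.
\end{equation}
Pick $X_0,X_\tau\in\XX$ arbitrarily. For $i\in[\tau]$, consider the call for stage $i$ with $(X,Y)=(X_{i-1},X_i)$ and with the color counts of $S_i$. As $S_i$ is a valid answer, this call returns some $\wS_i\in\F_i$ with the same color counts. The color counts of a set $S$ determine $d(S,X)=|X|+|S\setminus X|-|S\cap X|$, and likewise $d(S,Y)$. Hence $\wS_i$ has the same distances to $X_{i-1}$ and $X_i$ as $S_i$. By~\eqref{eq:triangle} and~\eqref{eq:gap}, for all $i\in[\tau-1]$,
\[
d(\wS_i,\wS_{i+1})\ \ge\ d(\wS_i,X_i)-d(\wS_{i+1},X_i)\ =\ d(S_i,X_i)-d(S_{i+1},X_i)\ \ge\ \ell.
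\]
So $\wS_1,\dots,\wS_\tau$ is a path through all layers.
\end{proof}

\section{Application: A Faster Algorithm}\label{sec:faster}

Theorems~\ref{thm:det} and~\ref{thm:main} are now proved. In this section we record the base of the exponential that the argument yields. We use the result of Naor, Schulman, and Srinivasan~\cite{NSS95} that an $(m,\ell)$-universal set can be computed deterministically in $2^{\ell+o(\ell)}m^{O(1)}$ time.

\begin{corollary}
Theorems~\ref{thm:det} and~\ref{thm:main} hold with $4^{\ell+o(\ell)}$ in place of $2^{O(\ell)}$.
\end{corollary}
\begin{proof}
With these universal sets, $N\le\tau\,4^{\ell+o(\ell)}n^{O(1)}$. It remains to replace Step~3 by a single pass over the answers. Let $\F_i(X,Y)$ be the family of sets returned for stage $i$ and the pair $(X,Y)$. For $Y\in\XX$ and $i\in[\tau]$, put $b_0(Y):=\infty$ and
\[
b_i(Y):=\max\{\,d(S,Y)\mid X\in\XX,\ S\in\F_i(X,Y),\ b_{i-1}(X)-d(S,X)\ge\ell\,\},
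\]
where $\max\emptyset=-\infty$. Accept if and only if $b_\tau(Y)>-\infty$ for some $Y$. This takes $N\cdot m^{O(1)}$ time.

Assume again that all calls are answered correctly. If we accept, then tracing back the maximizers yields sets $S_i\in\RR(I_i)$ and landmarks $X_i$ satisfying~\eqref{eq:gap}. By~\eqref{eq:triangle}, these sets form a solution. Conversely, given a solution $(S_i)_{i=1}^\tau$, take $X_i$ and $\wS_i\in\F_i(X_{i-1},X_i)$ as in the proof of Theorem~\ref{thm:main}. By induction on $i$ and~\eqref{eq:gap}, the pair $(X,S)=(X_{i-1},\wS_i)$ is admissible in the definition of $b_i(X_i)$, and therefore $b_i(X_i)\ge d(\wS_i,X_i)=d(S_i,X_i)$. In particular, $b_\tau(X_\tau)\ge0$ and we accept.
\end{proof}

\section{Conclusion}

The theorem of Kellerhals, Renken, and Zschoche rests on a property of the hypercube alone: $2^{O(\ell)}m^{O(1)}$ landmarks certify all distances of at least $\ell$. Nothing has to be learned about how the solutions of an instance are arranged.

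The ingredients of Lemma~\ref{lem:landmarks} have relatives elsewhere. Describing a point by its distances to reference points is Fr\'echet's embedding into the maximum norm (see, e.g.,~\cite{LLR95}). Prefix flips are the device behind Knuth's balanced codes~\cite{Knu86,ABCO88}, where they make an inner product small. Moreover, the landmarks for a fixed pair form a halfspace containing at least a $2^{-\ell-1}$ fraction of the cube, so the much more general hitting sets of Rabani and Shpilka~\cite{RS10} could replace our family $\XX$ in Section~\ref{sec:framework}.

We leave open whether the base $4$ can be lowered, and whether the theorem remains true with fewer than four colors.

\end{document}
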